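# LATE-TIME DIFFUSION AND THE CENTRAL CHARGE IN TWO-DIMENSIONAL QUANTUM GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of the universal function of diffusion in two-dimensional quantum gravity for every central charge $c<1$. On a sphere of unit volume, the averaged return probability approaches 1 as $\mathrm{const.}\,Y^{-3/4}\exp(-\sqrt{8\pi(1-c)Y/3})$, and the dependence on the geodesic distance factorizes. We also obtain the exact asymptotics of the probability of a small spectral gap.

## 1 Introduction

Space–time in two-dimensional quantum gravity can be probed by the geodesic distance and by diffusion. Watabiki [1], reporting on refs. [2, 3], organized these probes into two universal functions, $U(X)$ and $P(X;Y)$, and measured their exponents in dynamical triangulations. Here we derive an exact asymptotic law for $P(X;Y)$.

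We consider spherical space–times coupled to matter with $c<1$. As the fixed-volume ensemble we take the $\gamma$-quantum sphere of Liouville theory [4, 5], where $0<\gamma<2$ and

$$b=\frac2\gamma-\frac\gamma2=\sqrt{\frac{1-c}{6}},\qquad m=\frac{b^2}{2}=\frac{1-c}{12},\qquad \beta=\frac{2b}{\gamma}=\frac4{\gamma^2}-1 .\tag{1}$$

The string susceptibility is $-\beta$. By scaling we set the volume to $V=1$. We write $\mu$ for the volume measure and $\mathbb E$ for the ensemble average.

### 1.1 Geodesic distance

The geodesic distance $D$ was constructed in refs. [6]. Its Hausdorff dimension $d_h$ increases strictly with $c$ and is known only at $c=0$; see refs. [7] for bounds. In the scaled distance $X=R/V^{1/d_h}$, the first universal function is defined by

$$\int dX\,U(X)f(X)=\mathbb E\iint f(D(x,x'))\,d\mu(x)\,d\mu(x').$$

For pure gravity it was calculated in ref. [2].

### 1.2 Time of diffusion

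As in ref. [1], the diffusion equation is $\partial_TK=\Delta_gK$. Its generator is twice the usual generator of Liouville Brownian motion [8]. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the non-zero eigenvalues of $-\Delta_g$, with orthonormal eigenfunctions $\psi_k$. In the scaled time $Y=T/V$, the heat kernel is $1+\sum_ke^{-\lambda_kY}\psi_k(x)\psi_k(x')$. The averaged return probability is therefore

$$P(0;Y)=1+\mathbb E\sum_{k\ge1}e^{-\lambda_kY}.\tag{2}$$

The heat kernel averaged at fixed geodesic distance is defined, for bounded continuous $f$, by

$$\int dX\,U(X)f(X)\,[P(X;Y)-1]=\mathbb E\sum_{k\ge1}e^{-\lambda_kY}O_k,\qquad O_k=\iint f(D)\,\psi_k\psi_k\,d\mu\,d\mu .\tag{3}$$

Both $U\,dX$ and $UP\,dX$ are understood as measures.

Earlier asymptotic results concern short times. The spectral dimension $d_s=2$, measured in ref. [1], was derived in ref. [9] and proved in refs. [10]. Refs. [11] give the displacement exponent $1/d_h$ for several families of planar maps. The Weyl law is proved in ref. [12], and the boundary correction to the averaged heat trace in ref. [13]. To our knowledge, no asymptotic law for $Y\to\infty$ has been obtained, even for pure gravity. We prove the following.

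**Theorem 1.** *For every $c<1$ there is a constant $0<C_c<\infty$, given in (19), such that*

$$\mathbb P(\lambda_1<\epsilon)\sim C_c\Big(\frac{\epsilon}{8\pi}\Big)^2\exp\Big(-\frac{2\pi(1-c)}{3\epsilon}\Big)\qquad(\epsilon\to0),\tag{4}$$

$$P(0;Y)-1\sim C_c\sqrt{\pi m}\,\Big(\frac{m}{8\pi Y}\Big)^{3/4}\exp\Big(-\sqrt{\frac{8\pi(1-c)}{3}\,Y}\Big)\qquad(Y\to\infty).\tag{5}$$

*Here $\sim$ means that the ratio tends to 1.*

**Theorem 2.** *For every bounded continuous $f$,*

$$\lim_{Y\to\infty}\int dX\,U(X)f(X)\,\frac{P(X;Y)-1}{P(0;Y)-1}=\int f\,d\varpi,\qquad \varpi=\tfrac12(\varpi_{\rm same}-\varpi_{\rm opp})\neq0 .\tag{6}$$

*The limit is described by two independent surfaces of volume $1/2$, with the law $\mathbb P_*$ in (19), glued at one point. The measure $\varpi_{\rm same}$ is the law of the distance between two random points on the same surface, and $\varpi_{\rm opp}$ is that for points on different surfaces.*

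The heuristic picture is a Lifshitz tail. Two halves of the volume joined by a neck of conformal length $L$ and circumference $2\pi$ have $\lambda_1\approx8\pi/L$. Such a neck costs $e^{-mL}$, and optimizing $e^{-mL-8\pi Y/L}$ gives the exponent in (5).

The weight $e^{-mL}$ is the familiar propagation of the tachyon along a tube [14]. The closest rigorous result is that of Baverez and Wong [15], who obtained this weight, with a factor $L^{-3/2}$, for colliding insertions in a Liouville four-point function. For the spectrum we must also exclude every other way of producing a small eigenvalue, and locate $8\pi/\lambda_1$ up to an additive $o(1)$.

## 2 Analytic Calculation

We work on the cylinder $z=s+i\theta$ of circumference $2\pi$, with ends $x_\pm$ at $s=\pm\infty$. An interval of $s$ also denotes the corresponding strip. Let

$$h^\circ=\sum_{k\ge1}k^{-1/2}\big(\xi_k(s)\cos k\theta+\xi_k'(s)\sin k\theta\big),$$

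where $\xi_k,\xi_k'$ are independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-k|s-s'|}$. The covariance of $h^\circ$ is

$$g(z,z')=-\log\big|1-e^{-|s-s'|+i(\theta-\theta')}\big| .$$

Let $\mu^\circ$ be the chaos measure $e^{\gamma h^\circ}ds\,d\theta$, normalized to have Lebesgue mean. Let $B(s)$ be an independent two-sided standard Brownian motion from $B(0)=0$, minus $b|s|$. The average over these fields is $\mathbb E_0$. Put

$$\tilde\mu=e^{\gamma B}\mu^\circ,\qquad M=\tilde\mu(\mathbb R),\qquad \mu=\tilde\mu/M,\qquad D=M^{-1/d_h}D_{B+h^\circ},$$

where $D_h$ is the Liouville metric of the field $h$. We use the following known facts.

**(A)** Let $F$ be an observable of the sphere with two marked points $x_\pm$. Let $w\ge0$ be a function of $\mu$ whose integral over all horizontal translates of $\mu$ is 1. Then $\mathbb EF=Z^{-1}\mathbb E_0[M^\beta wF]$, where $Z=\mathbb E_0[M^\beta w]\in(0,\infty)$. This is the Liouville field description of the two-pointed sphere (ref. [16], Appendix B), with the zero mode integrated at fixed volume.

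**(B)** Given the unmarked surface, $x_-$ and $x_+$ are independent samples from $\mu$ (ref. [4], Proposition A.13).

**(C)** The $\mu^\circ$-mass of a unit strip has finite moments of all real orders $p<\beta+1$. For $0<p<\beta+1$, the $p$-th moment of the mass of a square of side $r\le1$ is $O(r^{(2+\gamma^2/2)p-\gamma^2p^2/2})$ [17].

**(D)** $D_h$ is a length metric determined locally by $h$. Adding a continuous function $\varphi$ to $h$ multiplies the length element by $e^{\gamma\varphi/d_h}$ [6]. The $D_{h^\circ}$-diameter of a unit strip, using paths in a wider strip, has a finite moment of positive order (ref. [18], Proposition 3.9).

**(E)** On mean-zero functions, $(-\Delta_g)^{-1}$ is the Hilbert–Schmidt operator with the logarithmic Green function of the sphere as kernel. Its eigenfunctions are continuous [10, 19]. Up to functions of one variable, the kernel is $\frac1{2\pi}\big(g(z,z')-\frac12|s-s'|\big)$.

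Below, $C$ denotes positive constants which may change from line to line, and

$$\tau_k=\frac{8\pi}{\lambda_k},\qquad n=n(L)=\#\{k:\tau_k>L\},\qquad \Pi(L)=L^{-2}e^{-mL}.$$

### 2.1 Eigenvalues and two marked points

We first reduce the problem to the single coordinate $s$. Define

$$\Sigma=2\sqrt{\mathrm{Var}_\mu(s)},\qquad u_k=\tfrac12\big(\psi_k(x_+)-\psi_k(x_-)\big).$$

Up to a factor, $\Sigma$ is the biharmonic distance [20] between the marked points. The difference of the Green functions with poles at $x_+$ and $x_-$ is $s/2\pi+\mathrm{const}$. The eigenvalue equation and Bessel's inequality therefore give

$$\int s\,\psi_k\,d\mu=\tfrac12\tau_ku_k,\qquad \sum_k\tau_k^2u_k^2\le\Sigma^2 .\tag{7}$$

Let $\mathbb E'$ be the average over $x_\pm$ with the unmarked surface fixed. By (B), $\mathbb E'u_k^2=1/2$.

**Lemma 1.** *For $0<\Lambda<L$ we have*

*(a) $n\le2L^{-2}\,\mathbb E'\Sigma^2$;*

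*(b) if $n\ge2$, then $n\le8\,\mathbb E'[(\Sigma/L)^4;\ \Sigma>1.1L]$;*

*(c) if $n=1$, then $\mathbb E'[u_1^2;\ \Sigma<L-\Lambda]\le\frac L\Lambda\,\mathbb E'\big[(\Sigma/L)^2((\Sigma/L)^2-1)_+\big]$.*

*Proof.* Put $\rho^2=\sum_{k\le n}u_k^2$. Then $\rho\le\Sigma/L$ by (7), and $\mathbb E'\rho^2=n/2$. This gives (a).

The vector $\Psi=(\psi_1,\dots,\psi_n)$ has mean zero and unit covariance under $\mu$. Expanding $|\Psi(x_+)-\Psi(x_-)|^4$, we find

$$\mathbb E'\rho^4=\frac1{16}\Big(2\int|\Psi|^4d\mu+2n^2+4n\Big)\ge\frac{n(n+1)}4 .$$

For $n\ge2$ this implies $\mathbb E'[\rho^2(\rho^2-\frac54)]\ge n(2n-3)/8\ge n/8$, and (b) follows.

For $n=1$ it implies $\mathbb E'[u_1^2(1-u_1^2)_+]\le\mathbb E'[u_1^2(u_1^2-1)_+]$. If $\Sigma<L-\Lambda$, then $1-u_1^2\ge\Lambda/L$. This gives (c). ∎

### 2.2 Long necks

Fix $\kappa=\gamma^2\beta/10$, and fix $\delta\in(0,1/8)$ with $16m\sqrt\delta\le\kappa\beta$. Let $q_-$ and $q_+$ be the $\delta$- and $(1-\delta)$-quantiles of $s$ under $\mu$. They are unique because $\mu$ has full support. Let $\chi$ be a continuous probability density which is positive on $(0,1)$ and zero elsewhere.

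In (A) we take $w=\chi(-q_-)$ and insert $1=\int d\ell\,\chi(q_+-\ell)$. Where $\chi_\ell=\chi(-q_-)\chi(q_+-\ell)$ is non-zero, we have $\ell\ge-2$ and

$$\mu(s\le0),\ \mu(s\ge\ell)\ge\delta,\qquad \mu(s<-1),\ \mu(s>\ell+1)\le\delta .\tag{8}$$

For $\ell>4$ we remove the drift of $B$ on $[0,\ell]$ by Girsanov's formula. With $y=B(\ell)$ and $W=M^\beta e^{-by}\chi_\ell$, we obtain

$$Z\,\mathbb EF=\int_{-2}^4d\ell\;\mathbb E_0[M^\beta\chi_\ell F]+\int_4^\infty d\ell\;e^{-m\ell}\,\mathbb E_\ell[WF].\tag{9}$$

Under $\mathbb E_\ell$, we have $B(s)=B^0(s)+ys/\ell$ on $[0,\ell]$. Here $B^0$ is a standard Brownian bridge, and $y$ is a centered Gaussian of variance $\ell$. The outer pieces $B(-t)$ and $B(\ell+t)-y$, $t\ge0$, are Brownian motions with drift $-b$. These four objects and $h^\circ$ are independent. We write

$$S=\max B^0,\qquad a=\mu(s\le\ell/2).$$

#### 2.2.1 Upper bound

**Lemma 2.** *For $\ell>4$, $K\ge0$ and $m/2\le\vartheta\le2m$,*

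$$\mathbb E_\ell\big[We^{\vartheta(\Sigma-\ell)};\ S\ge K\big]\le C\ell^{-2}e^{-K/C}.\tag{10}$$

*Moreover, $\mathbb P(\Sigma>L)\le C\,\Pi(L)$ for $L\ge1$.*

*Proof.* **Step 1: a pointwise bound.** Assume (8). Let $v=\min(1,s_+/\ell)$ and $\varepsilon=\int\min(v,1-v)\,d\mu\le1/2$. Then $\int v(1-v)\,d\mu\ge\varepsilon^2$ and $|\int v\,d\mu-(1-a)|\le\varepsilon$. Hence

$$\mathrm{Var}_\mu(v)=\tfrac14-\Big(\int v\,d\mu-\tfrac12\Big)^2-\int v(1-v)\,d\mu\le\tfrac14-\tfrac12\big(a-\tfrac12\big)^2 .$$

Let $\Gamma_-$ and $\Gamma_+$ be the $L^2(\mu)$ norms of $(-1-s)_+$ and $(s-\ell-1)_+$. The triangle inequality gives

$$\Sigma\le\ell-\ell\big(a-\tfrac12\big)^2+2+2\Gamma_-+2\Gamma_+ .\tag{11}$$

Introduce

$$A_-=\int_{s\le0}e^{\kappa|s|}d\tilde\mu,\qquad A_+=e^{-\gamma y}\int_{s\ge\ell}e^{\kappa(s-\ell)}d\tilde\mu .$$

Neither depends on $y$ or $B^0$. By (8), $N_-=A_-/M$ and $N_+=e^{\gamma y}A_+/M$ are at least $\delta$.

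For $x\ge0$, split $(-1-s)_+\le x1_{s<-1}+(-s-x)_+$ and use $t^2\le2e^{t}$ for $t\ge0$. Doing the same on the right gives

$$\Gamma_\pm\le x\sqrt\delta+\kappa^{-1}(2N_\pm e^{-\kappa x})^{1/2}.$$

Taking $x=\kappa^{-1}\log(N_\pm/\delta)$ and using the choice of $\delta$, we get

$$e^{4m\Gamma_\pm}\le CN_\pm^{\beta/4}\le C'N_\pm^{\beta/2}.\tag{12}$$

Since $M^\beta e^{-by}(N_-N_+)^{\beta/2}=(A_-A_+)^{\beta/2}$, we conclude that

$$We^{\vartheta(\Sigma-\ell)}\le C(A_-A_+)^{\beta/2}\,e^{-m\ell(a-1/2)^2/2}\,1_{W>0}.\tag{13}$$

**Step 2: the integral over $y$.** Let $\mu_-$ and $\mu_+$ be the normalized restrictions of $\mu$ to $s\le\ell/2$ and $s>\ell/2$. The field depends on $y$ only through $yv(s)$, so

$$\frac{d}{dy}\log\frac{1-a}{a}=\gamma\Big(\int v\,d\mu_+-\int v\,d\mu_-\Big)\ge0 .\tag{14}$$

Where $W>0$, the right-hand side is at least $\gamma\delta/2$ and $\delta\le a\le1-\delta$. Thus $a$ is monotone in $y$, with $|da/dy|\ge1/C$ on this set. The density of $y$ is at most $\ell^{-1/2}$. The average of (13) over $y$ is therefore at most $C\ell^{-1}(A_-A_+)^{\beta/2}$.

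**Step 3: the bridge.** We have $B\ge B^0+\min(y,0)$ on $[0,\ell]$. If $W>0$ for some $y$, it follows that

$$\int_{[0,\ell]}e^{\gamma B^0}d\mu^\circ\le M\max(1,e^{-\gamma y})\le(A_-+A_+)/\delta .$$

Given $S$ and the position of the maximum, $S-B^0$ on either side is a three-dimensional Bessel bridge from $0$ to $S$ [21]. Such a bridge is the norm of a Brownian bridge in $\mathbb R^3$. The longer side has duration at least 2. On its unit interval $I$ adjacent to the maximum we thus have $B^0\ge S/2-\omega$, where $\omega$ has uniformly Gaussian tails given $S$.

With $\eta=\min(\beta/4,1/2)$, we may therefore multiply the bound of Step 2 by

$$C\Big(\frac{(A_-+A_+)\,e^{\gamma\omega-\gamma S/2}}{\mu^\circ(I)}\Big)^{\eta},$$

which is at least 1 whenever $W>0$ for some $y$.

**Step 4: moments.** We first average over $h^\circ$, with all radial variables fixed. Choose $\max(1,\beta+\eta)<p<\beta+1$. By (C) and Minkowski's inequality, $\|A_\pm\|_p\le C\mathcal A_\pm$. Here

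$$\mathcal A_-=\sum_{j\ge0}e^{\kappa j}\exp\Big(\gamma\max_{j\le t\le j+1}B(-t)\Big),$$

and $\mathcal A_+$ is the independent copy built from the right outer piece. All negative moments of $\mu^\circ(I)$ are bounded. Hölder's inequality gives

$$\mathbb E_{h^\circ}\big[(A_-A_+)^{\beta/2}(A_-+A_+)^\eta\mu^\circ(I)^{-\eta}\big]\le C(\mathcal A_-\mathcal A_+)^{\beta/2}(\mathcal A_-+\mathcal A_+)^\eta .$$

For $q=3\beta/4$, the $q$-th moment of the $j$-th term of $\mathcal A_\pm$ is $O(e^{qj(\kappa-\gamma^2\beta/8)})$, which decays geometrically. So $\mathcal A_\pm$ has a finite $q$-th moment, and the last display has finite mean.

The same argument shows that $(A_-A_+)^{\beta/2}$ is bounded in $L^{p'}$ for some $p'>1$, uniformly in $\ell$.

Finally, $S$ has density $(4x/\ell)e^{-2x^2/\ell}\le4x/\ell$. Hence $\mathbb E_\ell[e^{-\gamma\eta S/2};S\ge K]\le C\ell^{-1}e^{-K/C}$. This proves (10).

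**Step 5: the tail of $\Sigma$.** For $\ell\le4$, (8) gives $M\le2\tilde\mu([-1,5])$ and $\Sigma\le C+2\Gamma_-+2\Gamma_+$. With $M^*=\int e^{\kappa|s|}d\tilde\mu$, the first bound in (12) yields

$$M^\beta\chi_\ell\,e^{2m\Sigma}\le C\big(\tilde\mu([-1,5])\,M^*\big)^{\beta/2}.$$

This has finite mean by the argument of Step 4 and Hölder's inequality, since $\exp(\gamma\max_{[-1,5]}B)$ has all moments. The first term of (9) thus contributes $O(e^{-2mL})$ to $\mathbb P(\Sigma>L)$.

In the second term, use (10) with $\vartheta=2m$ for $\ell<L$ and $\vartheta=m/2$ for $\ell\ge L$. This gives

$$e^{-m\ell}\,\mathbb E_\ell[W;\ \Sigma>L]\le Ce^{-mL}\ell^{-2}e^{-m|\ell-L|/2}.\tag{15}$$

Its integral over $\ell>4$ is $O(\Pi(L))$. ∎

#### 2.2.2 The limiting surfaces

A *half-surface* is the cylinder $z=t+i\theta$ with the field $\hat B+h^\circ$, where $\hat B$ is independent of $h^\circ$. Under the law $\hat{\mathbb P}_K$, the process $\hat B$ is distributed as $B$ for $t\le0$. For $t\ge0$, $K-\hat B$ is an independent three-dimensional Bessel process started at $K$.

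For $K<K'$, the measure $K\hat{\mathbb P}_K$ is the restriction of $K'\hat{\mathbb P}_{K'}$ to $\{\sup_{t\ge0}\hat B<K\}$. These measures therefore increase to a $\sigma$-finite measure $\mathbb N$, familiar from Brownian penalization [22].

Let $\hat M$ be the mass of $e^{\gamma\hat B}\mu^\circ$, and $\hat\mu$ the normalized measure. Let $\hat t$ and $\hat q$ be the mean and the $2\delta$-quantile of $t$ under $\hat\mu$. Put

$$H=-\iint\log|e^z-e^{z'}|\,d\hat\mu\,d\hat\mu,\qquad \hat D=(2\hat M)^{-1/d_h}D_{\hat B+h^\circ},\qquad d\mathbb N_0=\hat M^{\beta/2}\chi(-\hat q)\,d\mathbb N .$$

The end $t=+\infty$ is called $o$. These quantities, and the distances to $o$, are finite by the estimates in Step 2 below. For two half-surfaces labeled $\pm$, put

$$\hat O_f=\frac14\sum_\pm\iint f(\hat D_\pm)\,d\hat\mu_\pm d\hat\mu_\pm-\frac12\iint f\big(\hat D_-(x,o)+\hat D_+(x',o)\big)\,d\hat\mu_-(x)\,d\hat\mu_+(x').$$

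Let $(O,\hat O)$ be either $(1,1)$ or $(O_1,\hat O_f)$, and note that $|O_k|\le\|f\|_\infty$. Define

$$F_{L,\Lambda}=O\,u_1^2\,1\{n(L)=1,\ |\Sigma-L|\le\Lambda\}.$$

**Lemma 3.** *For fixed $\zeta\in\mathbb R$ and $\Lambda\ge1$,*

$$\lim_{\ell\to\infty}\ell^2\,\mathbb E_\ell[WF_{\ell-\zeta,\Lambda}]=\frac{2^{\beta+3}}{\gamma\sqrt{2\pi}}\int d\alpha\iint d\mathbb N_0\,d\mathbb N_0\;\hat O\;1\{\zeta+H_-+H_+>4\alpha^2\}\,1\{|\zeta-\hat t_--\hat t_+-2\alpha^2|\le\Lambda\}.$$

*Proof.* By (7), $|F_{\ell-\zeta,\Lambda}|\le Ce^{m(\Sigma-\ell)}$ for large $\ell$. By (10), it suffices to prove the formula restricted to $S<K$, with $\mathbb N$ replaced by $K\hat{\mathbb P}_K$. We can then let $K\to\infty$, first for $O=1$ by monotone convergence and then for $O_1$ by dominated convergence.

The event $S<K$ has probability $1-e^{-2K^2/\ell}\sim2K^2/\ell$. We condition on it from now on. We use the coordinate $z$ on the left half and $\ell-z$ on the right half, and call the real part $t$ in both cases.

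**Step 1: coupling.** The process $K-B^0$ is now a three-dimensional Bessel bridge from $K$ to $K$. The Bessel transition density over time $T$, with respect to $x'^2dx'$, is

$$\frac{e^{-(x-x')^2/2T}-e^{-(x+x')^2/2T}}{\sqrt{2\pi T}\,xx'} .$$

It is at most $\sqrt{2/\pi}\,T^{-3/2}$, and asymptotic to this value as $T\to\infty$. Consequently, for fixed $r$, the two end pieces of duration $r$ converge in total variation to independent Bessel processes. Also, each half of the bridge has a uniformly bounded density with respect to a Bessel process.

By the Markov property of the modes, the mutual information between $h^\circ|_{s\le r}$ and $h^\circ|_{s\ge\ell-r}$ is $-\sum_k\log(1-e^{-2k(\ell-2r)})$, which tends to 0.

We can thus choose $r=r(\ell)\to\infty$ with $r=o(\ell)$, and a coupling with two independent samples from $\hat{\mathbb P}_K$, with the following property. With probability tending to 1, the fields at $y=0$ agree with those of the half-surfaces on both regions $t\le r$.

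A Bessel process of dimension three eventually exceeds $t^{1/4}$. With probability tending to 1, we therefore also have $B^0\le K-t^{1/4}$ for $r/2\le t\le\ell/2$ on both sides.

**Step 2: the neck is negligible.** To the strip $j\le t\le j+1$ attach three numbers:

- its $\mu^\circ$-mass;
- its $D_{h^\circ}$-diameter within $[j-1,j+2]$;
- the integral $\iint g^2d\mu^\circ d\mu^\circ$ over $[j-1,j+2]^2$.

Each has a finite moment of positive order. For the first two this is (C) and (D). The third is at most $C\sum_i(1+i)^2\sum_\square\mu^\circ(\square)^2$, where the inner sum is over $O(4^i)$ squares of side $O(2^{-i})$. For $1<p<\min(2,\beta+1)$, (C) bounds its moment of order $p/2$ by $C\sum_i(1+i)^p2^{-i(p-1)(2-\gamma^2p/2)}<\infty$.

By stationarity, all three numbers are at most $\Upsilon(1+|j|)^C$ for all $j$, with $\Upsilon$ tight in $\ell$. The region $t\le0$ gives summable contributions because of the drift.

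Fix $y_0$ and let $|y|\le y_0$. After subtracting $y$ on the right half, the field on $t\le r$ differs from that of the half-surface by at most $y_0r/\ell$. The region $t\ge r$ contributes at most

$$C\Upsilon\sum_{j\ge r/2}j^Ce^{-j^{1/4}/C}\longrightarrow0$$

to the mass, to the first two moments of $t$, to the near-diagonal part of $\iint g^2$, and to the diameter. The same holds on the half-surfaces. Away from the diagonal, $g$ decays exponentially.

Put $M_-=\tilde\mu(s\le\ell/2)$ and $M_+=e^{-\gamma y}\tilde\mu(s>\ell/2)$. In probability, uniformly for $|y|\le y_0$, we obtain:

- $M_\pm\to\hat M_\pm$, and $\mu_\pm\to\hat\mu_\pm$ in total variation;
- the means of $t$ and the logarithmic energies of $\mu_\pm$ tend to $\hat t_\pm$ and $H_\pm$;
- $\int t^2d\mu$ and $\iint g^2d\mu\,d\mu$ are $O(1)$, and $\iint g\,d\mu_-d\mu_+\to0$.

Passing to subsequences, we may treat these limits as almost sure.

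**Step 3: the spectrum.** Fix $\alpha$ and choose $y$ so that $a=\frac12+\alpha/\sqrt\ell$. This $y$ stays bounded, because

$$M=M_-/a=e^{\gamma y}M_+/(1-a).\tag{16}$$

On opposite sides, $|s-s'|=\ell-t-t'$. By (E), on mean-zero functions,

$$2\pi(-\Delta_g)^{-1}=\ell a(1-a)\,e\otimes e+\mathsf K .$$

Here $e$ is the unit vector defined by $e\,\mu=\sqrt{a(1-a)}\,(\mu_+-\mu_-)$. The kernel of $\mathsf K$ is $g-\frac12|t-t'|$ on equal sides and $g+\frac12(t+t')$ on opposite sides.

By Step 2, the Hilbert–Schmidt norm of $\mathsf K$ is $O(1)$. Since $-\log|e^z-e^{z'}|=g-\max(t,t')$, we also have

$$\langle e,\mathsf Ke\rangle=a(1-a)\big(H_-+H_++o(1)\big).$$

Perturbation of the rank-one term gives $\tau_2=O(1)$, $\|\psi_1-e\|_2=O(1/\ell)$ for a suitable sign of $\psi_1$, and

$$\tau_1=4a(1-a)(\ell+H_-+H_+)+o(1)=\ell+H_-+H_+-4\alpha^2+o(1).$$

Next, $\mathrm{Var}_\mu(s)=a(1-a)(\ell-\hat t_--\hat t_++o(1))^2+O(1)$, so

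$$\Sigma=\ell-\hat t_--\hat t_+-2\alpha^2+o(1).$$

Finally, $\int s\psi_1d\mu=\ell/2+O(1)$, so (7) gives $u_1\to1$.

**Step 4: distances and weights.** By (D) and (16), lengths of paths in the regions $t\le r$ agree with $\hat D_\pm$-lengths up to a factor $1+o(1)$. The part of a path between its first exit from these regions and its last entrance can be replaced by a path of length $o(1)$.

Hence $D$ tends to $\hat D_\pm$ for points on the same side. For points on opposite sides it tends to $\hat D_-(x,o)+\hat D_+(x',o)$. Together with Step 3, this gives $O_1\to\hat O_f$.

Since $\hat\mu_\pm$ have full support, $q_-\to\hat q_-$ and $\ell-q_+\to\hat q_+$. By (16),

$$W\longrightarrow2^\beta\prod_\pm\hat M_\pm^{\beta/2}\chi(-\hat q_\pm).$$

**Step 5: integration.** We change variables from $y$ to $\alpha$. The right-hand side of (14) tends to $\gamma$, so $|dy/d\alpha|\sim4/(\gamma\sqrt\ell)$. The density of $y$ is asymptotic to $(2\pi\ell)^{-1/2}$.

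By (13) and the bound $|da/dy|\ge1/C$, the integrand multiplied by $\ell$ is at most $C(A_-A_+)^{\beta/2}e^{-m\alpha^2/2}$. The factor $(A_-A_+)^{\beta/2}$ is independent of the bridge and uniformly integrable. For given half-surfaces, the limiting indicators jump at only finitely many $\alpha$.

We may therefore pass to the limit. Restoring the factor $2K^2/\ell$ gives the stated formula. ∎

### 2.3 Time of diffusion

We now prove Theorems 1 and 2. By Lemma 2, $\mathbb P(\Sigma>L+x)\le C\Pi(L)e^{-mx}$ for $L\ge1$ and $x\ge0$. Parts (a) and (b) of Lemma 1 give

$$\mathbb E\,n(L)\le CL^{-2}\quad(L>0),\qquad \mathbb E[n;\ n\ge2]=o(\Pi(L))\quad(L\to\infty).\tag{17}$$

The observable $O$ does not depend on the marked points, so $\mathbb E[O;n=1]=2\,\mathbb E[Ou_1^2;n=1]$. We remove $\Sigma<L-\Lambda$ by Lemma 1(c). We remove $\Sigma>L+\Lambda$ by the bound $u_1^2\le(\Sigma/L)^2$. Uniformly in $1\le\Lambda<L$, this gives

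$$\big|\mathbb E[O;\ n=1]-2\,\mathbb EF_{L,\Lambda}\big|\le C\,\Pi(L)/\Lambda .\tag{18}$$

Taking $\Lambda=1$ shows that $\mathbb P(n=1)\le C\Pi(L)$.

Insert $F_{L,\Lambda}$ into (9) and put $\ell=L+\zeta$. The first term is $O(e^{-2mL})$. By (15), the integrand of the second term, divided by $\Pi(L)$, is at most $C_\Lambda(1+\zeta^2)e^{-m|\zeta|/2}$. So we may use Lemma 3 under the integral, and then let $\Lambda\to\infty$ by (18). The remaining integral is

$$\int d\alpha\int d\zeta\;e^{-m\zeta}\,1\{\zeta+H_-+H_+>4\alpha^2\}=\frac{\sqrt\pi}{2m^{3/2}}\,e^{m(H_-+H_+)} .$$

We accordingly define

$$\Xi=\int e^{mH}d\mathbb N_0,\qquad C_c=\frac{2^{\beta+4}\,\Xi^2}{\gamma b^3Z},\qquad d\mathbb P_*=\Xi^{-1}e^{mH}d\mathbb N_0 .\tag{19}$$

For $O=1$ the limit in $\Lambda$ is monotone, and $\mathbb P(n=1)\le C\Pi(L)$ shows that $\Xi<\infty$. The limit for $O_1$ then follows by dominated convergence.

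Also $\Xi>0$. Indeed, with positive probability $\hat B$ has so high a peak in $(-1,0)$ that this strip carries more than the fraction $1-2\delta$ of the mass. In that case $\chi(-\hat q)>0$.

The $\mathbb P_*\otimes\mathbb P_*$ average of $\hat O_f$ is $\int f\,d\varpi$. Using (17), we have proved

$$\mathbb P(\tau_1>L)\sim\mathbb E\,n(L)\sim C_c\,\Pi(L),\qquad \mathbb E\sum_{k\le n(L)}O_k=C_c\,\Pi(L)\Big(\int f\,d\varpi+o(1)\Big).\tag{20}$$

Setting $L=8\pi/\epsilon$ gives (4).

To pass to the time $Y$, write

$$\mathbb E\sum_ke^{-\lambda_kY}O_k=\int_0^\infty dL\;\frac{8\pi Y}{L^2}\,e^{-8\pi Y/L}\;\mathbb E\sum_{k\le n(L)}O_k ,$$

and likewise with $O_k$ replaced by 1. By (17), any bounded range of $L$ contributes $O(e^{-Y/C})$. For the rest we insert (20) and apply Laplace's method at $L_0=\sqrt{8\pi Y/m}$:

$$\int_0^\infty dL\;\frac{8\pi Y}{L^4}\,e^{-mL-8\pi Y/L}\sim\sqrt{\pi m}\;L_0^{-3/2}\,e^{-2mL_0}.$$

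Since $2mL_0=\sqrt{8\pi(1-c)Y/3}$, this proves (5) and the limit in (6).

It remains to show that $\varpi\neq0$. Take $f(X)=e^{-X}$ and put $G=\int e^{-\hat D(x,o)}d\hat\mu(x)$. The triangle inequality $\hat D(x,x')\le\hat D(x,o)+\hat D(x',o)$ is strict for nearby points away from $o$. Hence

$$\int f\,d\varpi_{\rm same}>\mathbb E_*G^2\ge(\mathbb E_*G)^2=\int f\,d\varpi_{\rm opp}.$$

This completes the proof of both theorems. ∎

## 3 Discussion

The diffusion exponents measured in ref. [1] were essentially the same for all the models with $c\le1$. The late-time behavior distinguishes those with $c<1$ by an explicit formula:

$$c=1-\frac{3}{8\pi}\lim_{Y\to\infty}\frac{\big[\log(P(0;Y)-1)\big]^2}{Y}.$$

The coefficient of $\sqrt Y$ in (5) is $\sqrt{8\pi/3}$ for pure gravity, $\sqrt{4\pi/3}$ for the Ising model and $\sqrt{8\pi/15}$ for the three-state Potts model. It vanishes as $c\to1$. The formula does not involve $d_h$.

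Each individual surface relaxes exponentially. The stretched exponential comes from rare surfaces which divide into two universes of nearly equal volume. Of the factor $L^{-2}$ in (20), the part $L^{-3/2}$ comes from the Brownian bridge along the neck. The remaining $L^{-1/2}$ comes from the condition $|a-\frac12|\lesssim L^{-1/2}$.

Our results concern the continuum theory. For critical FK–Ising maps, ref. [23] proves convergence of the eigenvalues and the heat trace to those of the quantum sphere with $c=1/2$. Formula (4) thus describes the tail of the limiting rescaled gap of these maps, up to the choice of time unit.

We have not evaluated $C_c$ in closed form, and we make no claim about the value of $d_h$ or about $c\ge1$. Theorem 2 is proved for bounded $f$. Extending it to the mean displacement $f(X)=X$ would require an additional moment bound on the diameter.
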